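\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{{\em Proof.}}{\mbox{}\hfill $\Box$\medskip}
\newenvironment{ex}{\noindent{\bf Example. }}{\smallskip}
\newenvironment{rem}{\noindent{\bf Remark. }}{\smallskip}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Pf}{Pf}
\title{Two converses to Littlewood's identities for Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how far the weight and the bound in Littlewood's identities can be generalized. The weight of Ishikawa and Wakayama is, up to scaling and limits, the only multiplicative one whose sum factors over pairs of variables. When the bounding rectangle is replaced by an arbitrary partition, the sum is a sum of coefficients of one Pfaffian, but it is VNP-complete and \#P-hard. Under the exponential time hypothesis, the exponent of its worst-case cost is of the order of the number of corners of the partition.
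\end{abstract}

\section{Introduction}
Let $X=(x_1,\ldots,x_N)$ be a finite set of variables. Our notation for symmetric functions is that of Macdonald~\cite{Ma}. For a partition $\la$ with at most $n$ parts we put $\ell_i=\la_i+n-i$, so that the Jacobi--Trudi formula reads
\begin{equation}\label{jt}
s_\la(X)=\det\left(h_{\ell_i-n+j}(X)\right)_{1\leq i,j\leq n}.
\end{equation}
Let $c_j=\la_j-\la_{j+1}$ and
$$
f_\la(a,b)=\prod_{j\ \rm odd}\frac{a^{c_j+1}-b^{c_j+1}}{a-b}\prod_{j\ \rm even}\frac{1-(ab)^{c_j+1}}{1-ab}.
$$
The three classical identities of Littlewood are the cases $(a,b)=(1,0)$, $(1,-1)$ and $(0,0)$ of a formula of Ishikawa and Wakayama~\cite{IW2}:
\begin{equation}\label{iw}
\sum_\la f_\la(a,b)s_\la(X)=\prod_i\frac1{(1-ax_i)(1-bx_i)}\prod_{i<j}\frac1{1-x_ix_j}.
\end{equation}
Jouhet and Zeng~\cite{JZ} extended (\ref{iw}) in two directions. They added a third parameter, after which the coefficient of $s_\la$ is an alternating sum instead of a product. They also evaluated the sum (\ref{iw}) restricted to a rectangle, as Bressoud~\cite{Br} had asked. Our purpose is to find where the closed formulas end in each of these directions.

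Call a weight $w$ on partitions \emph{multiplicative} if $w(\la)=\prod_{j\geq1}w_j(c_j)$, where the $w_j$ are arbitrary complex valued functions with $w_j(0)=1$. Our first result is a converse to (\ref{iw}).

\begin{theo}\label{weights}
Let $w$ be multiplicative. Suppose that there are formal power series $g$ and $R$ such that, for every $N\geq1$,
$$
\sum_\la w(\la)s_\la(X)=\prod_ig(x_i)\prod_{i<j}R(x_i,x_j).
$$
Then, for some $a,b,\kappa\in\C$,
$$
g(x)=\frac1{(1-ax)(1-bx)},\qquad R(x,y)=\frac1{1-\kappa xy}.
$$
\end{theo}

For $\kappa\neq0$ this is (\ref{iw}) with rescaled variables. For $\kappa=0$ it is the limiting case $w(\la)=s_\la(a,b)$.

We turn to bounded sums. The bounded identities of \cite{Ma,Br,JZ} have since been lifted to Macdonald polynomials by Rains and Warnaar~\cite{RW} and to cylindric Schur functions by Huh, Kim, Krattenthaler and Okada~\cite{HK}. In these works the bound is on the number of rows or of columns. We shall allow any bounding partition $\mu$.

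Fix a polynomial $q$ of degree $p$ with $q(0)=1$. Define $f^q_\la$, $F_\mu$ and $A_{kl}$ by
\begin{gather}
\sum_\la f^q_\la s_\la(X)=\prod_i\frac1{q(x_i)}\prod_{i<j}\frac1{1-x_ix_j},\qquad
F_\mu(X)=\sum_{\la\subseteq\mu}f^q_\la s_\la(X),\label{fq}\\
\sum_{k,l\geq0}A_{kl}x^ky^l=\frac{x-y}{(1-xy)\,q(x)\,q(y)}.\label{A}
\end{gather}
For $p\leq2$ we recover $f_\la(a,b)$, and for $p=3$ the three-parameter weight of \cite{JZ}. We write $[z^\nu]$ for the coefficient of a monomial. A formula for $F_\mu$ follows directly from the minor summation formula of \cite{IW1}.

\begin{theo}\label{formula}
Let $n$ be even and $\mu=(m_1^{r_1},\ldots,m_e^{r_e})$, where $m_1>\cdots>m_e\geq0$ and the $r_g$ are positive with sum $n$. Put $n_g=r_1+\cdots+r_g$, $B_g=m_g+n-n_{g-1}-1$ and $B_{e+1}=-1$. Let $z(k)=z_g$ for $B_{g+1}<k\leq B_g$. Then
$$
F_\mu=\sum_\nu\,[z_1^{\nu_1}\cdots z_e^{\nu_e}]\ 
\Pf\left(\sum_{k,l=0}^{B_1}A_{kl}\,z(k)z(l)\,h_{k-n+i}\,h_{l-n+j}\right)_{1\leq i,j\leq n},
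$$
where $\nu$ is subject to $\nu_1+\cdots+\nu_g\leq n_g$ for $1\leq g\leq e$.
\end{theo}

When $e=1$ the right side is a single Pfaffian. Each further corner of $\mu$ costs one more extraction of coefficients. Our main result is that this cost cannot be avoided. It rests on the following identity.

\begin{theo}\label{embed}
Let $r_1,\ldots,r_d$ be non negative integers with sum $m\geq1$. Put $n=2m$ and $D=6n^2+p$, and let $\mu$ have $2r_g$ parts equal to $gD$ for $1\leq g\leq d$. For any $m\times d$ matrix $(\alpha_{sg})$, the specialization of the $h_k$ given in {\rm(\ref{c})--(\ref{spec})} below turns $F_\mu$ into a polynomial in one variable $T$ such that
$$
[T^{|\mu|/D}]\,F_\mu=C_m\,[\xi_1^{r_1}\cdots\xi_d^{r_d}]\prod_{s=1}^m(\alpha_{s1}\xi_1+\cdots+\alpha_{sd}\xi_d).
$$
Here $C_m$ is a non zero rational number which depends only on $m$.
\end{theo}

When $d=m$ and all $r_g=1$, the coefficient on the right is the permanent of $(\alpha_{sg})$, and $\mu$ is the stretched staircase
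$$
\mu(m)=(mD,mD,\ldots,2D,2D,D,D),\qquad D=24m^2+p.
$$

We refer to \cite{Bu} for Valiant's classes VP and VNP and for oracle reductions ($c$-reductions). When $q$ has rational coefficients, the \emph{evaluation problem} is to compute $F_\mu(X)$ from the diagram of $\mu$ and a list $X$ of rational numbers in $(0,1)$. We denote by $L$ the length of this input and by $d(\mu)$ the number of corners, that is, of distinct non zero parts, of $\mu$.

\begin{theo}\label{hard}
For every $q$, the sequence of polynomials $F_{\mu(m)}$ in $mD+2m$ variables is VNP-complete over $\C$ under $c$-reductions. If $q\in\Q[x]$, then the evaluation problem
\begin{itemize}
\item[{\rm(i)}] is \#P-hard under polynomial time Turing reductions;
\item[{\rm(ii)}] can be solved in time $L^{d(\mu)+O(1)}$;
\item[{\rm(iii)}] cannot be solved in time $\psi(d(\mu))\,L^{o(d(\mu))}$ for any computable function $\psi$, unless the exponential time hypothesis fails.
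\end{itemize}
\end{theo}

Determinants and Pfaffians have arithmetic circuits of polynomial size, so we obtain the following consequence.

\begin{coro}
Unless ${\rm VP}={\rm VNP}$, the sum $F_{\mu(m)}$ is not a sum of polynomially many determinants or Pfaffians of polynomial order whose entries have circuits of polynomial size.
\end{coro}

\begin{rem}
Theorem~\ref{hard} concerns the worst case among partitions with a given number of corners. It does not classify all sequences of partitions. In particular, we have not been able to decide the case of the ordinary staircase $(m,m-1,\ldots,1)$.
\end{rem}

The closest earlier results known to us are the following. Celis et al.~\cite{CD} proved that determinantal sums with many counting constraints are \#P-hard when the matrix is arbitrary. Here the matrix is imposed by (\ref{jt}) and the only constraint is $\la\subseteq\mu$. Curticapean, Limaye and Srinivasan~\cite{CL} found VNP-hard monomial symmetric functions. We borrow the idea of spacing the parts widely from Chaugule et al.~\cite{CK}, who used it to embed a determinant in a single Schur function. The passage from the $h_k$ to the variables (lemma~\ref{roots}) is due to Bl\"aser and Jindal~\cite{BJ}.

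Theorem~1 is proved in section~2, theorems~2 and~3 in section~3, and theorem~4 in section~4. In section~5 we treat the classical Littlewood sums and the Cauchy sum.

\section{Proof of theorem~1}
Let $S_N$ be the sum in $N$ variables and $W_j(t)=\sum_cw_j(c)t^c$. The case $N=1$ gives $g=W_1$. Set
\begin{gather*}
G(x)=xg(x),\qquad \phi(x)=1/G(x)=x^{-1}+\phi_0+\phi_1x+\cdots,\\
\beta=w_2(1),\qquad \gamma=w_3(1),\qquad V(t)=1/W_2(t)=1-\beta t+v_2t^2+\cdots,
\end{gather*}
and note that $g'(0)=-\phi_0$. Writing the Schur functions as quotients of alternants, we find
\begin{gather}
U(x,y):=(x-y)S_2=(G(x)-G(y))W_2(xy),\nonumber\\
\Delta S_3=W_3(xyz)\left[xyU(x,y)+yzU(y,z)+zxU(z,x)\right],\label{S3}
\end{gather}
where $\Delta=(x-y)(x-z)(y-z)$. The case $N=2$ of the hypothesis says that
\begin{equation}\label{R}
R(x,y)=\frac{\phi(y)-\phi(x)}{(y^{-1}-x^{-1})V(xy)},
\end{equation}
and the case $N=3$ says that
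$$
\Delta S_3=\frac{U(x,y)U(x,z)U(y,z)}{g(x)g(y)g(z)}.
$$
We compare the coefficient of $z$ here with that in (\ref{S3}), using
$$
U(x,z)=G(x)\left(1+(\beta x-\phi(x))z+\cdots\right).
$$
After division by $xyG(x)G(y)W_2(xy)$, the result is
\begin{multline}\label{fe}
\left(\frac{\phi(y)}y-\frac{\phi(x)}x\right)V(xy)\\
=(\phi(y)-\phi(x))\left(\phi(x)+\phi(y)-\phi_0-\beta(x+y)+\gamma xy\right).
\end{multline}
Put $\kappa=\beta-\phi_1$. The coefficient of $y^0$ in (\ref{fe}) gives
\begin{equation}\label{quad}
\phi(x)\left(x^{-1}+\phi_0+\beta x-\phi(x)\right)=\kappa-\gamma x+v_2x^2.
\end{equation}

\begin{lem}
The series $\phi$ is a Laurent polynomial.
\end{lem}
\begin{proof}
Suppose that it is not. The coefficient of $y$ in (\ref{fe}) shows that $\gamma x\phi(x)$ is a polynomial. For $j\geq2$, the coefficient of $y^j$ shows that $v_jx^{j-1}\phi(x)$ is a polynomial. Hence $\gamma=0$ and $V(t)=1-\beta t$. Equation (\ref{quad}) becomes
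$$
\phi(x)+\kappa G(x)=x^{-1}+\phi_0+\beta x,
$$
and so $\kappa\neq0$. Subtracting this relation at $x$ from the same relation at $y$, we get
$$
(\phi(y)-\phi(x))(1-\kappa G(x)G(y))=(y^{-1}-x^{-1})V(xy).
$$
By (\ref{R}) this means that $R(x,y)=(1-\kappa G(x)G(y))^{-1}$, or equivalently
\begin{equation}\label{GG}
(x-y)G(x)G(y)=xyU(x,y)(1-\kappa G(x)G(y)).
\end{equation}

We now bring in a fourth variable $u$. The coefficient of $u$ in the case $N=4$ gives
\begin{equation}\label{four}
\Delta\sum_\rho s_\rho(x,y,z)\sum_{\la}w(\la)=\Delta S_3\cdot\left(\kappa G(x)+\kappa G(y)+\kappa G(z)-\phi_0\right),
\end{equation}
where $\la$ runs over the partitions obtained from $\rho$ by adding one cell. On both sides we take the coefficient of $z$ and keep only the monomials divisible by $xy$.

On the left only the partitions with $\rho_3=1$ contribute. Since $w_3(1)=0$, we must have $\la=(\rho_1,\rho_2,1,1)$ or $\la=(\rho_1,\rho_2,2)$. These give
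$$
x^2y^2U(x,y)\left(w_4(1)+w_3(2)xy\right).
$$
On the right, (\ref{S3}) gives $\Delta S_3=xyU(x,y)+z(yG(y)-xG(x))+O(z^2)$. Using (\ref{GG}) we obtain
$$
\kappa xyU(x,y)-\kappa(x-y)G(x)G(y)=\kappa^2xyU(x,y)G(x)G(y).
$$
Therefore $\kappa^2g(x)g(y)=w_4(1)+w_3(2)xy$. Setting $y=0$ shows that $g$ is constant. Then $\phi(x)=x^{-1}$, a contradiction.
\end{proof}

If $\phi$ had degree at least $2$, the left side of (\ref{quad}) would have degree at least $4$. Hence $\phi(x)=x^{-1}+\phi_0+\phi_1x$, which is the assertion about $g$. Equation (\ref{quad}) now gives $\gamma=-\kappa\phi_0$, so the last factor of (\ref{fe}) equals $(1-\kappa xy)(x^{-1}+y^{-1}+\phi_0)$. The first factor on the left of (\ref{fe}) equals $(y^{-1}-x^{-1})(x^{-1}+y^{-1}+\phi_0)$. Cancelling the common factor and using (\ref{R}), we find $R(x,y)=(1-\kappa xy)^{-1}$. This proves theorem~1.

\section{Proof of theorems~2 and~3}
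Throughout this section $n$ is even. Let $M=(M_{ik})$ be a matrix with $n$ rows and with columns indexed by $k\geq0$. The minor summation formula~\cite{IW1} states that, for any skew-symmetric matrix $A$,
\begin{equation}\label{minor}
\sum_{\ell_1>\cdots>\ell_n\geq0}\Pf(A_{\ell_i\ell_j})\det(M_{i\ell_j})=\Pf(MAM^{\rm t}).
\end{equation}
We also need the following form of Schur's Pfaffian (see \cite{St}):
$$
\Pf\left(\frac{x_i-x_j}{1-x_ix_j}\right)_{1\leq i,j\leq n}=\prod_{i<j}\frac{x_i-x_j}{1-x_ix_j}.
$$
Take $A$ as in (\ref{A}) and $M_{ik}=x_i^k$. Comparing (\ref{minor}) with (\ref{fq}), we get
\begin{equation}\label{fpf}
f^q_\la=\Pf(A_{\ell_i\ell_j})_{1\leq i,j\leq n}
\end{equation}
for every $\la$ with at most $n$ parts.

To prove theorem~2, take $M_{ik}=z(k)h_{k-n+i}$ for $k\leq B_1$, and $M_{ik}=0$ otherwise. By (\ref{jt}), (\ref{minor}) and (\ref{fpf}), the Pfaffian in the theorem equals
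$$
\sum_{\la\subseteq(m_1^n)}f^q_\la\,s_\la\,z(\ell_1)\cdots z(\ell_n).
$$
A partition $\la$ in this sum is contained in $\mu$ if and only if $\la_{n_g+1}\leq m_{g+1}$ for all $g<e$. This inequality says that at most $n_g$ of the $\ell_i$ exceed $B_{g+1}$, which is the condition $\nu_1+\cdots+\nu_g\leq n_g$. Theorem~2 follows.

\medskip
We now adopt the notation of theorem~3. Define a bilinear form on polynomials in $t$ by $\langle t^k,t^l\rangle=A_{kl}$. The first lemma shows that the condition $\la\subseteq\mu$ lets a single variable $T$ extract a coefficient in $d$ variables.

\begin{lem}\label{sep}
For $1\leq g\leq d$, let $H_g(t)$ be a polynomial whose exponents lie in $[(g-1)D+n,\,gD-n]$. Specialize the $h_k$ by
$$
\sum_kh_kt^k=1+\sum_gT^gH_g(t),
$$
and put $H=\sum_gz_gH_g$. Then
$$
[T^{|\mu|/D}]\,F_\mu=[z_1^{2r_1}\cdots z_d^{2r_d}]\,\Pf\left(\langle t^{n-i}H,t^{n-j}H\rangle\right)_{1\leq i,j\leq n}.
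$$
\end{lem}
\begin{proof}
The intervals $J_0=[0,n-1]$ and $J_g=[(g-1)D+n,\,gD-1]$, $1\leq g\leq d$, are disjoint. The row $(h_{k-n+j})_{1\leq j\leq n}$ vanishes if $k$ lies in none of them. If $k\in J_g$, this row is $T^g$ times a row of coefficients of $H_g$, where $H_0=1$. So by (\ref{jt}) we need only consider partitions such that each $\ell_i$ lies in some $J_{g_i}$. Then $g_1\geq\cdots\geq g_n$, and $s_\la$ is a constant multiple of $T^{g_1+\cdots+g_n}$.

If $\mu_i=gD$, the number $\mu_i+n-i$ lies in $[gD,gD+n-1]$, which is above $J_g$ and below $J_{g+1}$. Hence $\la\subseteq\mu$ if and only if $g_i\leq\mu_i/D$ for all $i$. The terms of degree $|\mu|/D$ in $F_\mu$ are those in which all these inequalities are equalities. Equivalently, exactly $2r_g$ of the $\ell_i$ lie in $J_g$ for each $g\geq1$.

Now apply (\ref{minor}) and (\ref{fpf}) with $M_{ik}=[t^k]\,t^{n-i}H$. The coefficient of $z_1^{2r_1}\cdots z_d^{2r_d}$ is the sum of exactly the same terms.
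\end{proof}

We next choose the $H_g$ so that this Pfaffian factors. Let $y_s=s+1$ for $1\leq s\leq m$. Define $c_{g,0}=c_{g,1}=0$ and
\begin{equation}\label{c}
c_{g,\delta+1}=c_{g,\delta-1}-\frac12\sum_{s=1}^m\alpha_{sg}(y_s^\delta-y_s^{-\delta}),\qquad 1\leq\delta\leq n-1.
\end{equation}
Put
\begin{equation}\label{u}
u_g(t)=t^{(g-1)D+n}\sum_{e=2}^nt^{6n(e-2)}\left((1+c_{g,e}t^e)+\sqrt{-1}\;t^{3n}(1-c_{g,e}t^e)\right).
\end{equation}
With $q^*(t)=t^pq(1/t)$, the specialization of theorem~3 is
\begin{equation}\label{spec}
\sum_kh_kt^k=1+\sum_{g=1}^dT^gH_g(t),\qquad H_g=q^*u_g.
\end{equation}
The exponents of $H_g$ lie between $(g-1)D+n$ and $gD-7n$, so lemma~\ref{sep} applies.

\begin{lem}\label{factor}
Let $Y$ be the $n\times n$ matrix with $Y_{i,2s-1}=y_s^{-i}$ and $Y_{i,2s}=y_s^i$. Then
$$
\Pf\left(\langle t^{n-i}H,t^{n-j}H\rangle\right)=\det Y\,\prod_{s=1}^m(\alpha_{s1}z_1^2+\cdots+\alpha_{sd}z_d^2).
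$$
\end{lem}
\begin{proof}
Put $\{u,v\}=\langle q^*u,q^*v\rangle$. By (\ref{A}),
$$
\{t^k,t^l\}=[x^{k+p}y^{l+p}]\,\frac{x-y}{1-xy}=\chi(k=l+1)-\chi(l=k+1),
$$
where $\chi$ denotes the truth value. This form is invariant when both arguments are multiplied by $t$, and it pairs only adjacent exponents.

The polynomial $\sum_gz_gu_g$ is a sum of binomials whose lowest exponents are at least $3n$ apart. After multiplication by $t^{n-i}$, the exponents of each binomial exceed its original lowest exponent by at most $2n-1$. So different binomials do not interact.

Let $\delta=j-i\geq1$ and $v=1+ct^e$ with $e\geq2$. Then
$$
\{t^\delta v,v\}=(1+c^2)\chi(\delta=1)+c\,\chi(\delta=e+1)-c\,\chi(\delta=e-1).
$$
Adding the same quantity for $v=\sqrt{-1}\,(1-ct^e)$ cancels the first term and doubles the other two. Summing over $e$ and $g$ and using (\ref{c}), we find
\begin{align*}
\langle t^{n-i}H,t^{n-j}H\rangle&=\sum_g2z_g^2(c_{g,\delta-1}-c_{g,\delta+1})\\
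&=\sum_{s=1}^m\Lambda_s\,(y_s^{j-i}-y_s^{i-j}),\qquad\hbox{where }\Lambda_s=\sum_g\alpha_{sg}z_g^2.
\end{align*}
The matrix is therefore $YJY^{\rm t}$, where $J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&\Lambda_s\\-\Lambda_s&0\end{smallmatrix}\right)$. Its Pfaffian is $\det Y\cdot\prod_s\Lambda_s$.
\end{proof}

The $2m$ numbers $y_s^{\pm1}$ are distinct and non zero, so $C_m=\det Y$ does not vanish. Lemmas~\ref{sep} and~\ref{factor}, with $\xi_g=z_g^2$, give theorem~3.

\medskip
\begin{ex}
Let $q=1$ and $m=d=1$. Then $\mu=(24,24)$ and
$$
F_\mu=\sum_{k=0}^{24}s_{(k,k)}=\sum_{k=0}^{24}(h_k^2-h_{k-1}h_{k+1}).
$$
With $c=-3\alpha_{11}/4$, the specialization is $h_0=1$, $h_2=T$, $h_4=cT$, $h_8=\sqrt{-1}\,T$ and $h_{10}=-\sqrt{-1}\,cT$, the other $h_k$ being zero. The coefficient of $T^2$ is $-2c=\frac32\alpha_{11}$, in agreement with $C_1=2-\frac12$.
\end{ex}

\section{Proof of theorem~4}
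Theorem~3 assigns values to the $h_k$, whereas theorem~4 is about values of the variables. The following lemma passes from one to the other. Its proof is the method of \cite{BJ}, made explicit by Lagrange's formula.

\begin{lem}\label{roots}
Let $\mu$ have at most $n$ parts, and put $N=\mu_1+n$ and $b=|\mu|$. The value of $F_\mu$ at given values of $h_1,\ldots,h_N$ can be computed from $b^2+1$ values $F_\mu(x_1,\ldots,x_N)$ by an arithmetic circuit of size polynomial in $N$ and $b$. If the data are rational, the computation takes polynomial time, and the $x_i$ can be taken rational and in $(0,1)$.
\end{lem}
\begin{proof}
By (\ref{jt}), $F_\mu$ is a polynomial in $h_1,\ldots,h_N$. Hence it is a polynomial of degree at most $b$ in $e_1,\ldots,e_N$. The values of the $e_j$ are obtained from those of the $h_j$ by inverting a truncated series. Put $a_i=i/(N+1)$ and
$$
P_0(y)=\prod_{i=1}^N(y-a_i),\qquad P_1(y)=\sum_{j=0}^N(-1)^je_jy^{N-j}.
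$$
The monic polynomial $(1-t)P_0+tP_1$ has $N$ distinct roots $x_i(t)$ which are power series in $t$. Lagrange's formula gives
$$
x_i(t)=a_i+\sum_{k\geq1}\frac{t^k}k\,[s^{k-1}]\left(\frac{(P_0-P_1)(a_i+s)}{\prod_{j\neq i}(a_i+s-a_j)}\right)^k.
$$
The elementary symmetric functions of these roots have degree at most one in $t$. So $F_\mu(X(t))$ is a polynomial of degree at most $b$, and its value at $t=1$ is the value we want.

Let $\bar X(t)$ be the truncation of $X(t)$ to degree $b$. The displayed formula computes it within the stated bounds. The polynomial $F_\mu(\bar X(t))$ has degree at most $b^2$, so it can be interpolated from $b^2+1$ values. Its truncation to degree $b$ is $F_\mu(X(t))$.

In the rational case we interpolate at $t=0,\varepsilon,\ldots,b^2\varepsilon$. The coefficients of $\bar X(t)$ have polynomial length, so a rational $\varepsilon>0$ of polynomial length keeps all the coordinates in $(0,1)$.
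\end{proof}

\textbf{VNP-completeness.} Take $d=m$ and all $r_g=1$ in theorem~3. The $h_k$ in (\ref{spec}) are affine functions of the $\alpha_{sg}$, and $F_\mu$ has degree at most $nd$ in $T$. Interpolation in $T$ and lemma~\ref{roots} therefore give a $c$-reduction from the permanent to $F_{\mu(m)}$. The permanent is VNP-complete by Valiant's theorem (see \cite{Bu}).

For membership in VNP, encode $\ell_1,\ldots,\ell_n$ by a matrix of zeros and ones which selects $n$ indices from $[0,\mu_1+n-1]$. Then $F_\mu$ is the sum, over all zero-one matrices of this size, of a product of three factors. These are the truth value of the statement that the matrix encodes some $\la\subseteq\mu$, the Pfaffian (\ref{fpf}), and the determinant (\ref{jt}). Each factor has a circuit of polynomial size.

\medskip
For the remaining assertions assume that $q\in\Q[x]$. Let $K$ be a multiple of $4$, let $\zeta=e^{2\pi\sqrt{-1}/K}$, and suppose that $\alpha_{sg}\in\Z[\zeta]$. Then the $h_k$ in (\ref{spec}) are polynomials in $T$ and $\zeta$ with rational coefficients, of degree less than $K$ in $\zeta$. We treat $\zeta$ as a second variable, interpolate $F_\mu$ in $T$ and $\zeta$ by means of lemma~\ref{roots}, and then reduce modulo the cyclotomic polynomial. Theorem~3 yields the following statement.

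\begin{lem}\label{oracle}
Any given coefficient of a product of $m$ linear forms in $d$ variables over $\Z[\zeta]$ can be computed in time polynomial in $K$ and in the length of the data, given an oracle for the evaluation problem restricted to $d(\mu)\leq d$. The degree of the polynomial does not depend on $d$.
\end{lem}

\textbf{Assertion (i).} By lemma~\ref{oracle} with $K=4$, the oracle computes the permanent of a matrix of zeros and ones. This problem is \#P-hard~\cite{Va}.

\medskip
\textbf{Assertion (ii).} Apply theorem~2 with the least even $n$ which is at least the length of $\mu$, so that $e\leq d(\mu)+1$. The Pfaffian is homogeneous of degree $n$ in the $z_g$. We may therefore set $z_e=1$ and recover all its coefficients from its values on the grid $\{0,\ldots,n\}^{e-1}$, interpolating in one variable at a time. Each value is computed in polynomial time.

\medskip
\textbf{Assertion (iii).} We use the theorem of Chen, Huang, Kanj and Xia~\cite{CH}: under the exponential time hypothesis, no algorithm decides in time $\psi(k)v^{o(k)}$, with $\psi$ computable, whether a graph on $v$ vertices has a clique of size $k$.

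Consider a graph on $\{1,\ldots,v\}$ and let $2\leq k\leq v$. Put $\sigma_i=2vi^2+i$ and $K=8v^3$. For $i\neq j$, the integer $\sigma_i-\sigma_j$ determines $i-j$ by reduction modulo $2v$, and then determines $i+j$. Its absolute value is less than $3v^3$. Hence these differences are distinct and non zero modulo $K$. Define subsets of $\Z/K\Z$ by
\begin{align*}
E_{0h}&=\{\sigma_1,\ldots,\sigma_v\}&&(1\leq h\leq k),\\
E_{gh}&=\{\sigma_i-\sigma_j:\ \{i,j\}\hbox{ is an edge}\}&&(1\leq g<h\leq k),
\end{align*}
and set
$$
Q(\xi_0,\ldots,\xi_k)=\prod_{0\leq g<h\leq k}\ \prod_{r\in(\Z/K\Z)\setminus E_{gh}}
\frac{(\xi_h-\zeta^r\xi_g)(\xi_g-\zeta^{-r}\xi_h)}{\xi_g\xi_h}.
$$
When all the $\xi_g$ are $K$th roots of unity, each factor equals $|\xi_h-\zeta^r\xi_g|^2$, so $Q\geq0$. Moreover $Q>0$ if and only if $\xi_h/\xi_0=\zeta^{\sigma_{i_h}}$ for vertices $i_1,\ldots,i_k$ which are pairwise adjacent. Thus the graph has a clique of size $k$ if and only if the average of $Q$ over the $K$th roots of unity is non zero.

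This average is the sum of the coefficients of those monomials of $Q$ whose exponents are all divisible by $K$. Every exponent lies in $[-kK,kK]$, so there are at most $(2k+1)^{k+1}$ such monomials. Up to a monomial factor, $Q$ is a product of at most $k(k+1)K$ linear forms in $k+1$ variables. By lemma~\ref{oracle}, the clique problem is therefore solved in time $(2k+1)^{k+1}v^{O(1)}$ with oracle calls in which $d(\mu)\leq k+1$ and $L=v^{O(1)}$. An algorithm with the running time in (iii) would then contradict the theorem of \cite{CH}. This completes the proof of theorem~4.

\section{The classical sums}
The choices $q=1-x$, $q=1-x^2$ and $q=1$ give respectively
$$
\sum_{\la\subseteq\mu}s_\la(X),\qquad
\sum_{\substack{\la\subseteq\mu\\ \la\ \rm even}}s_\la(X),\qquad
\sum_{\substack{\la\subseteq\mu\\ \la'\ \rm even}}s_\la(X).
$$
For a rectangle these are given by the determinants of Macdonald, D\'esarm\'enien--Stembridge and Okada, which are recalled in \cite{JZ}. Theorem~4 and its corollary apply to all three.

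\medskip
\textbf{Symmetric matrices.} Let $(M_{ij})$ be a random symmetric matrix whose entries with $i\leq j$ are independent and geometric. The parameter is $x_ix_j$ for $i<j$ and $x_i$ for $i=j$. The Robinson--Schensted--Knuth shape of this matrix equals $\la$ with probability
$$
s_\la(X)\prod_i(1-x_i)\prod_{i<j}(1-x_ix_j),
$$
and $\la_1$ is the last passage time studied by Baik and Rains~\cite{BR}. The normalizing product is non zero and easily computed, so the case $q=1-x$ of theorem~4 has the following meaning.

\begin{coro}
For rational $x_i\in(0,1)$, the joint distribution function of the rows of this shape, namely the probability that $\la_i\leq\mu_i$ for all $i$, is \#P-hard to compute.
\end{coro}

\textbf{The Cauchy sum.} Gessel~\cite{Ge} expressed the Cauchy sum over partitions of bounded length as a Toeplitz determinant. The same obstruction applies to extensions of his formula.

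\begin{coro}
Assertions {\rm(i)}, {\rm(ii)} and {\rm(iii)} of theorem~4 also hold for
$$
\sum_{\la\subseteq\mu}s_\la(X)s_\la(X').
$$
\end{coro}
\begin{proof}
For (ii), replace (\ref{minor}) by the Cauchy--Binet formula in the proof of theorem~2.

For (i) and (iii) we need an analogue of theorem~3. Take $n=m$ and $D=4n$, and let $\mu$ have $r_g$ parts equal to $gD$. Set
$$
H'_g=t^{(g-1)D+2n},\qquad H_g=H'_g\sum_{|e|<n}\ \sum_{s=1}^m\alpha_{sg}s^et^e.
$$
Specialize $\sum_kh_k(X)t^k$ to $1+\sum_gT^gH_g$ and $\sum_kh_k(X')t^k$ to $1+\sum_gH'_g$. The proof of lemma~\ref{sep}, with the Cauchy--Binet formula in its last step, shows that the coefficient of $T^{|\mu|/D}$ in the bounded sum is the coefficient of $\xi_1^{r_1}\cdots\xi_d^{r_d}$ in
$$
\det\left(\sum_{s,g}\alpha_{sg}\xi_g\,s^{i-j}\right)_{1\leq i,j\leq m}
=\det(s^i)\det(s^{-j})\prod_{s=1}^m\sum_{g=1}^d\alpha_{sg}\xi_g.
$$
The two Vandermonde determinants are non zero. Lemma~\ref{roots} applies to each alphabet in turn, since its proof uses only a bound on the degree in the $e_j$. So lemma~\ref{oracle} holds for this sum, and the rest of section~4 is unchanged.
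\end{proof}

\begin{thebibliography}{99}
\bibitem{BR}\textsc{Baik} (J.) and \textsc{Rains} (E. M.), \emph{Algebraic aspects of increasing subsequences}, Duke Math. J. {\bf 109}, 1--65, 2001.

\bibitem{BJ}\textsc{Bl\"aser} (M.) and \textsc{Jindal} (G.), \emph{On the complexity of symmetric polynomials}, Proceedings of ITCS, 2019.

\bibitem{Br}\textsc{Bressoud} (D.), \emph{Elementary proofs of identities for Schur functions and plane partitions}, Ramanujan J. {\bf 4}, 69--80, 2000.

\bibitem{Bu}\textsc{B\"urgisser} (P.), \emph{Completeness and Reduction in Algebraic Complexity Theory}, Springer, 2000.

\bibitem{CD}\textsc{Celis} (L. E.), \textsc{Deshpande} (A.), \textsc{Kathuria} (T.), \textsc{Straszak} (D.) and \textsc{Vishnoi} (N. K.), \emph{On the complexity of constrained determinantal point processes}, Proceedings of APPROX/RANDOM, 2017.

\bibitem{CK}\textsc{Chaugule} (P.), \textsc{Kumar} (M.), \textsc{Limaye} (N.), \textsc{Mohapatra} (C. K.), \textsc{She} (A.) and \textsc{Srinivasan} (S.), \emph{Schur polynomials do not have small formulas if the determinant doesn't}, Proceedings of CCC, 2020.

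\bibitem{CH}\textsc{Chen} (J.), \textsc{Huang} (X.), \textsc{Kanj} (I. A.) and \textsc{Xia} (G.), \emph{Strong computational lower bounds via parameterized complexity}, J. Comput. System Sci. {\bf 72}, 1346--1367, 2006.

\bibitem{CL}\textsc{Curticapean} (R.), \textsc{Limaye} (N.) and \textsc{Srinivasan} (S.), \emph{On the VNP-hardness of some monomial symmetric polynomials}, Proceedings of FSTTCS, 2022.

\bibitem{Ge}\textsc{Gessel} (I. M.), \emph{Symmetric functions and P-recursiveness}, J. Combin. Theory Ser. A {\bf 53}, 257--285, 1990.

\bibitem{HK}\textsc{Huh} (J.), \textsc{Kim} (J. S.), \textsc{Krattenthaler} (C.) and \textsc{Okada} (S.), \emph{Bounded Littlewood identities for cylindric Schur functions}, Trans. Amer. Math. Soc. {\bf 378}, 2025.

\bibitem{IW1}\textsc{Ishikawa} (M.) and \textsc{Wakayama} (M.), \emph{Minor summation formula of Pfaffians}, Linear and Multilinear Algebra {\bf 39}, 285--305, 1995.

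\bibitem{IW2}\textsc{Ishikawa} (M.) and \textsc{Wakayama} (M.), \emph{Applications of minor-summation formula II. Pfaffians and Schur polynomials}, J. Combin. Theory Ser. A {\bf 88}, 136--157, 1999.

\bibitem{JZ}\textsc{Jouhet} (F.) and \textsc{Zeng} (J.), \emph{Some new identities for Schur functions}, Adv. in Appl. Math. {\bf 27}, 493--509, 2001.

\bibitem{Ma}\textsc{Macdonald} (I. G.), \emph{Symmetric Functions and Hall Polynomials}, second edition, Clarendon Press, Oxford, 1995.

\bibitem{RW}\textsc{Rains} (E. M.) and \textsc{Warnaar} (S. O.), \emph{Bounded Littlewood identities}, Mem. Amer. Math. Soc. {\bf 270}, no. 1317, 2021.

\bibitem{St}\textsc{Stembridge} (J. R.), \emph{Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. {\bf 83}, 96--131, 1990.

\bibitem{Va}\textsc{Valiant} (L. G.), \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. {\bf 8}, 189--201, 1979.
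\end{thebibliography}
\end{document}
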